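\documentclass[12pt, reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Hyperelliptic curves of any genus and rank two]{Infinitely many hyperelliptic curves of any genus and rank two, by a single 2-descent}
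\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gajovi\'c and Park that, over any number field $K$ and in any genus $g\geq 2$, infinitely many hyperelliptic curves have a Jacobian of rank exactly $2$. Their argument glues two curves supplied by the rank one twisting theorems of Koymans--Pagano and Koymans--Morgan. We replace both the gluing and the twisting theorems by one explicit $2$-descent on the family $y^2=(x^2-t^2)f(x)$. The only non-classical input is Kai's theorem on prime values of linear forms, on which the twisting theorems also depend. A small change of the family gives ranks $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth, projective, geometrically integral curve over a number field $K$. The group $\Jac(C)(K)$ is finitely generated. Rational points bound its rank from below, and descent bounds it from above. To make the two bounds agree in an infinite family, one has to supply points and, at the same time, keep track of all primes of bad reduction.

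As in \cite{KM25}, let $\mathcal{R}(K,g)$ be the set of integers that occur as $\Rank(\Jac(C)(K))$ for infinitely many non-isomorphic hyperelliptic curves $C/K$ of genus $g$. Koymans and Morgan \cite{KM25} showed that this set always contains $1$. Gajovi\'c and Park \cite[Theorem 1.1]{GP25} showed that it contains $2$ whenever $g\geq 2$. We give a direct proof of the latter result, in the following form.

\begin{theorem}\label{thm:main}
For every number field $K$ and every integer $g\geq 2$, there are infinitely many hyperelliptic curves $C/K$ of genus $g$, pairwise non-isomorphic over $\overline{K}$, with $\Rank(\Jac(C)(K))=2$.
\end{theorem}

Whatever the field $K$, the curves can be found in the family
\begin{equation}\label{eq:example}
y^2=(x^2-t^2)(x+2^2)(x-3^2)(x-4^2)\cdots\bigl(x-(2g+1)^2\bigr),\qquad t\in K.
\end{equation}
Ranks $0$ and $1$, which are also treated in \cite{GP25}, are recovered in Theorem~\ref{thm:rank01}.

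\subsection{Motivation}
Elliptic curves of rank $0$ exist over every number field by Mazur and Rubin \cite{MR10}. Positive ranks came within reach when Koymans and Pagano \cite{KP24} combined descent with Kai's extension \cite{Kai} of the Green--Tao--Ziegler theorem to number fields. This led to elliptic curves of rank $1$ \cite{KP25,Zyw25}, and then of each rank up to $4$ \cite{Zyw26}, over every number field.

In higher genus, Gajovi\'c and Park construct a curve whose Jacobian is isogenous to a product of two Jacobians that can be twisted independently. They give each factor rank $1$ by \cite[Theorem 1.3]{KP25} or \cite[Theorem 1.3]{KM25}, and most of the difficulty lies in those two theorems. In genus $h$, the second one starts from a curve with $4h^2+4h-1$ multiplicative places of prescribed types. It then builds a twist whose Selmer group has prescribed dimension and prescribed local behaviour, and only after this applies Kai's theorem. Our aim is to go from Kai's theorem straight to rank $2$.

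\subsection{Our strategy}
We fix a split polynomial $f$ of degree $2g$ and move the two remaining roots of $y^2=(x^2-t^2)f(x)$. The family has $4g+2$ singular fibres. Kai's theorem provides values of $t$ for which, outside a fixed finite set, each singular fibre accounts for exactly one bad prime. Visible rational points realise all possible ramification of Selmer classes at $2g+2$ of these primes. It remains to see that a Selmer class unramified at those primes is trivial, and this takes two steps.

First, auxiliary primes remove the part of the Selmer group that comes from the fixed set of places. For this we need to know only that this part is finite, so $f$ need not satisfy any genericity condition. Second, what is left is the kernel of the matrix of quadratic residue symbols between the other $2g$ primes. These symbols all coincide, and a change of variables makes them $-1$. The matrix is then invertible.

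Several of the ingredients are borrowed. Controlling the Selmer group of a fibre through prime values and auxiliary bad primes is the method of Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS98}; see also \cite{MR10}. The work closest to ours is that of Zywina \cite{Zyw25,Zyw26}. He uses Kai's theorem and the local constancy of Kummer images to specialise non-isotrivial elliptic curves over $K(T)$, and then descends by a $2$-isogeny. The local conditions at a node are known (compare \cite[\S2.2]{KM25}), and we reprove what we need. Linear changes of variables, credited there to Pagano, also occur in the construction of rank $2$ twists of elliptic curves over $\Q$ by Achenjang and Woo \cite{AW26}.

\smallskip
\noindent\textbf{Inputs.} Besides Kai's theorem (Theorem~\ref{thm:kai}), we use the standard description of $2$-descent, Tate local duality, Hilbert reciprocity, and the Chebotarev density theorem. No earlier result on the existence of curves of given rank is used.

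\smallskip
\noindent\textbf{Notation.} We write $\Oh_T$ for the ring of $T$-integers of $K$ and $(\cdot,\cdot)_v$ for the quadratic Hilbert symbol. If $\fp$ is an odd prime and $\val_\fp(a)$ is even, then $\leg{a}{\fp}$ is $1$ if $a$ is a square in $K_\fp$, and $-1$ otherwise. The congruence $t\equiv\infty\pmod{\fp}$ means that $\val_\fp(t)<0$.

\subsection{Brief summary of the article}
\begin{itemize}
\item In Section~\ref{sec:descent} we set up the descent and describe the local conditions.
\item In Section~\ref{sec:rank2} we choose $t$ and prove Theorem~\ref{thm:main}.
\item In Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main}, we treat ranks $0$ and $1$.
\end{itemize}

\section{Descent on a family of hyperelliptic curves}\label{sec:descent}

\subsection{The curves}
Fix $g\geq 2$ and $a_1,\dots,a_{2g}\in K$ such that $0,1,\pm a_1,\dots,\pm a_{2g}$ are distinct and $-a_1\cdots a_{2g}$ is a square. One such choice appears in \eqref{eq:example}. Put
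\[
f(x)=\prod_{i=1}^{2g}(x-a_i),\qquad B=\{0,\infty,\pm a_1,\dots,\pm a_{2g}\}.
\]
For $t\notin B$, let $J_t$ be the Jacobian of the genus $g$ curve
\[
C_t\colon y^2=(x^2-t^2)f(x).
\]
This curve has the Weierstrass points $W_r=(r,0)$ for $r\in\{\pm t,a_1,\dots,a_{2g}\}$. It also has rational points $P_0$ above $x=0$ and $P_\infty$ above $x=\infty$.

Let $S$ be a finite set of places of $K$, containing the archimedean and $2$-adic ones, such that all differences of distinct elements of $\{0,1,\pm a_1,\dots,\pm a_{2g}\}$ are $S$-units.

\subsection{The descent map}
The classes $D_k=[W_{a_k}-W_{-t}]$, $1\leq k\leq 2g$, form a basis of $J_t[2]$. The dual basis for the Weil pairing is $E_k=[W_{a_k}-W_t]$, and $E_j$ pairs non-trivially with $E_k$ exactly when $j\neq k$. For a field $F$ containing $K$ and $t$, pairing with the $D_k$ identifies $H^1(F,J_t[2])$ with
\[
H(F)=(F^\times/F^{\times2})^{2g}.
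\]
The $k$-th coordinate of the Kummer map $\delta\colon J_t(F)/2J_t(F)\hookrightarrow H(F)$ is obtained by evaluating
\[
\varphi_k=\frac{x-a_k}{x+t}
\]
on an $F$-rational divisor that represents the class and avoids $W_{a_k}$ and $W_{-t}$; see \cite[\S2]{Sch98}. In particular,
\begin{gather}
\delta(E_i)_k=\frac{2t(a_i-a_k)}{(t+a_i)(t-a_k)}\qquad(k\neq i),\label{eq:torsion}\\
\delta([P_\infty-W_t])_k=\frac{2t}{t-a_k},\qquad \delta([P_0-W_t])_k=\frac{-2a_k}{t-a_k}.\label{eq:points}
\end{gather}

At a place $v$, the Weil pairing induces on $H(K_v)$ the pairing
\[
\langle z,w\rangle_v=\prod_{j\neq k}(z_j,w_k)_v,
\]
where the product is over ordered pairs. It does not depend on $t$. For $z,w\in H(K)$, Hilbert reciprocity gives $\prod_v\langle z,w\rangle_v=1$. By Tate local duality, the group $L_v(t)=\delta(J_t(K_v))$ is its own orthogonal complement; see \cite[\S I.3]{Mil06} or \cite[\S4]{PR12}. For $t\in K\setminus B$, the Selmer group $\Sel_2(J_t)$ consists of the $z\in H(K)$ that lie in $L_v(t)$ for all $v$.

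\subsection{Local conditions}
Every element of $L_v(t)$ is the value of $\varphi=(\varphi_k)_k$ on a divisor of degree zero supported on affine points with $y\neq0$. It is therefore a product of norms of vectors $\varphi(P)$, with each $P=(x,y)$ defined over a finite extension $F$ of $K_v$.

\begin{lemma}\label{lem:constant}
For each place $v$, the group $L_v(t)$ is a locally constant function of $t\in K_v\setminus B$.
\end{lemma}

\begin{proof}
Represent each of the finitely many elements of $L_v(t_0)$ as above, and let $P\in C_{t_0}(F)$ be one of the points used. The subgroup $F^{\times2}$ is open. So for $t$ near $t_0$, the $x$-coordinate of $P$ still lifts to $C_t(F)$, and the square classes of the $\varphi_k$ at this point do not change. Hence $L_v(t_0)\subseteq L_v(t)$. Taking orthogonal complements gives equality.
\end{proof}

For a prime $\fp\notin S$, let $\partial_\fp\colon H(K_\fp)\to\F_2^{2g}$ be the vector of valuations modulo $2$. We call $z$ \emph{unramified} at $\fp$ if $\partial_\fp z=0$. Let $\mathbf{e}_1,\dots,\mathbf{e}_{2g}$ be the standard basis of $\F_2^{2g}$, let $\mathbf{1}$ be its sum, and attach to each $b\in B$ a vector $u_b$ by
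\[
u_{a_i}=\mathbf{e}_i,\qquad u_{-a_i}=\mathbf{1}+\mathbf{e}_i,\qquad u_0=u_\infty=\mathbf{1}.
\]
If $\partial_\fp z=u_{-a_i}$ and $w$ is unramified at $\fp$, then
\begin{equation}\label{eq:pairing}
\langle z,w\rangle_\fp=\prod_{j\neq i}\ \prod_{k\neq j}\leg{w_k}{\fp}=\leg{w_i}{\fp},
\end{equation}
because $w_i$ occurs $2g-1$ times and every other $w_k$ occurs $2g-2$ times.

\begin{lemma}\label{lem:local}
Let $t\in K\setminus B$, $\fp\notin S$ and $z\in L_\fp(t)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $t\equiv b\pmod\fp$ with $b\in B$, then $\partial_\fp z\in\{0,u_b\}$. If there is no such $b$, then $\partial_\fp z=0$.
\item If $t\equiv a_i\pmod\fp$ and all $S$-units are squares modulo $\fp$, then $\prod_{k\neq i}z_k$ is a square.
\item If $\val_\fp(t+a_i)=1$ and $z$ is unramified, then $z_i$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The conclusions of (1) and (2) are preserved by norms and products. So we check them for $z=\varphi(P)$ over a finite extension $F$ of $K_\fp$, where $P=(x,y)$ and $y\neq0$.

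(1) Suppose first that $t$ is integral. If $x$ is not integral, then all $\varphi_k(P)$ are units. If $x$ is integral, then the valuations of the $2g+2$ factors $x-r$ of $y^2$ have even sum, and only roots $r\equiv x$ contribute. The elements of $B$ are distinct modulo $\fp$, so at most one pair of roots is congruent. This pair is $\{t,a_i\}$, $\{-t,a_i\}$ or $\{t,-t\}$ according as $b=a_i$, $-a_i$ or $0$. Either no factor has odd valuation, or exactly the two factors of this pair do. The latter case gives the vector $u_b$.

Suppose now that $t\equiv\infty$. If $x$ is not integral, then all $x-a_k$ have the same valuation. If $x$ is integral, then $x^2-t^2$ has even valuation, hence so does $f(x)$, and hence so does each $x-a_k$. In both cases the valuations of the $\varphi_k(P)$ have a common parity.

(2) Modulo squares, the equation of $C_t$ gives
\[
\prod_{k\neq i}\varphi_k(P)=(x+t)\prod_{k\neq i}(x-a_k)=\frac{x-t}{x-a_i}.
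\]
If $x\equiv a_i$, then the middle expression is congruent to the $S$-unit $2a_if'(a_i)$. Otherwise the last expression is congruent to $1$. Either way we obtain a square.

(3) By \eqref{eq:torsion} and (1), we have $\partial_\fp\delta(E_i)=u_{-a_i}$. As $z$ is orthogonal to $\delta(E_i)$, the claim follows from \eqref{eq:pairing}.
\end{proof}

\section{Curves of rank two}\label{sec:rank2}

\subsection{Prime values of linear forms}
We use the following form of Kai's theorem. It extends \cite[Proposition 1.2]{HSW14} from $\Q$ to number fields, and it is also the analytic input of \cite{Zyw25,Zyw26}.

\begin{theorem}[{\cite[\S13, Proposition 13.2]{Kai}}]\label{thm:kai}
Let $T$ be a finite set of places of $K$ containing the archimedean ones, let $\Lambda\subset\Oh_T$ be finite, and let $M>0$. For each finite $v\in T$, let $U_v\subseteq K_v^2$ be open and non-empty. Then there are $m,n\in\Oh_T$ such that
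\begin{itemize}
\item $(m,n)\in U_v$ for every finite $v\in T$, and $m>Mn>0$ at every real place;
\item the elements $m-\lambda n$, for $\lambda\in\Lambda$, generate distinct non-zero prime ideals of $\Oh_T$.
\end{itemize}
\end{theorem}

We need to prescribe one quadratic residue symbol as well. To do so, we ask for two solutions at once, at which this symbol takes opposite values.

\begin{lemma}\label{lem:sign}
In Theorem~\ref{thm:kai}, assume that $T$ contains the $2$-adic places and that $\#\Lambda\geq2$. Given $\lambda_1\in\Lambda$, one may also require $n$ to be a non-square modulo $m-\lambda_1n$.
\end{lemma}

\begin{proof}
Taking $m-\lambda_1n$ as the first variable and increasing $M$, we may assume that $\lambda_1=0$. Fix a prime $\fr\notin T$. Choose a totally positive $c\in\Oh_K$ with $\val_\fr(c)=1$ that is close to $1$ at each finite $v\in T$. Then $c$ is a square at all places of $T$, and the open sets
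\[
U'_v=\{(m,n)\in U_v : (m,cn)\in U_v\}
\]
are non-empty. For $\fp\mid c$, let $U'_\fp$ be the set of $(m,n)$ such that $\val_\fp(n)>0$ and $m$ is a unit, non-square if $\fp=\fr$ and square otherwise.

Apply Theorem~\ref{thm:kai} to $T\cup\{\fp:\fp\mid c\}$, the set $\Lambda\cup c\Lambda$, the sets $U'_v$, and a sufficiently large constant in place of $M$. At the primes dividing $c$, both $m$ and $n$ are integral and all the linear forms take unit values. So both $(m,n)$ and $(m,cn)$ satisfy the conclusion of Theorem~\ref{thm:kai} for the original data. Moreover, $n$ is prime to $m$ in $\Oh_T$, because the prime ideals are distinct.

Away from the prime $m\Oh_T$, the symbol $(c,m)_v$ equals $-1$ exactly at $v=\fr$. By reciprocity, $c$ is a non-square modulo $m$. Hence so is one of $n$ and $cn$.
\end{proof}

\subsection{Our construction}\label{subsec:construction}
We shall take $t$ close to $1$ at the places of $S$. Accordingly, put
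\[
V=\{w\in H(K) : w\in L_v(1)\text{ for all }v\in S,\text{ and }w\text{ is unramified outside }S\}.
\]
This group is finite, by the finiteness of the class group and the $S$-unit theorem. A non-trivial $w\in V$ has a coordinate $w_k$ that is not a square, and then $\leg{w_k}{\fl}=-1$ for infinitely many primes $\fl$. We can therefore choose, one prime at a time, a finite set $A$ of primes outside $S$ and an index $k(\fl)$ for each $\fl\in A$, such that the characters
\[
\chi_\fl\colon V\to\{\pm1\},\qquad \chi_\fl(w)=\leg{w_{k(\fl)}}{\fl}\qquad(\fl\in A)
\]
form a basis of the dual of $V$. Put $T=S\cup A$.

We write $t=1+n/m$ and attach a linear form to each $b\in B$:
\begin{equation}\label{eq:forms}
\pi_\infty=m,\qquad \pi_b=m-\frac{n}{b-1}=m\,\frac{t-b}{1-b}\quad(b\neq\infty).
\end{equation}
We abbreviate $p_i=\pi_{a_i}$.

\begin{lemma}\label{lem:choice}
There are infinitely many $t=1+n/m\in K\setminus B$, with $m,n\in\Oh_T$, such that the following hold.
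\begin{enumerate}[label=\textup{(\alph*)}]
\item For $v\in S$, we have $L_v(t)=L_v(1)$, and $p_1,\dots,p_{2g}$ are squares in $K_v$.
\item For $\fl\in A$, we have $\val_\fl(t+a_{k(\fl)})=1$, the elements $m,p_1,\dots,p_{2g}$ are units at $\fl$, and $p_{k(\fl)}$ is a square modulo $\fl$.
\item The $\pi_b$, for $b\in B$, generate distinct non-zero prime ideals $\fp_b$ of $\Oh_T$.
\item All $S$-units are squares modulo each $\fp_{a_i}$, and $\leg{p_j}{\fp_{a_i}}=-1$ whenever $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $v\in S$, let $U_v$ be a small neighbourhood of $(1,0)$, and let $M$ be large. These conditions make $m$ a square, and make $t$ and all $p_i/m$ close to $1$, at each finite or real place of $S$. So they imply (a), by Lemma~\ref{lem:constant}. There is nothing to check at complex places.

For $\fl\in A$, condition (b) defines an open set $U_\fl\subseteq K_\fl^2$. To see that it is non-empty, first choose $t$ with $\val_\fl(t+a_{k(\fl)})=1$. All $t-a_i$ are then units, and we can choose the unit $m$ so that $p_{k(\fl)}$ is a square.

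Lemma~\ref{lem:sign} now gives $m,n$ satisfying (a), (b), (c) and $\leg{n}{\fp_{a_1}}=-1$. We have $t\neq1$, and $t$ can be made arbitrarily close to $1$ at a $2$-adic place. Hence infinitely many $t$ arise.

It remains to prove (d). The element $p_i$ is a square at all places of $S$, a uniformiser at $\fp_{a_i}$, and a unit elsewhere. By reciprocity, all $S$-units are squares modulo $\fp_{a_i}$, and $\leg{p_j}{\fp_{a_i}}=\leg{p_i}{\fp_{a_j}}$. For $j\neq i$, the difference $p_j-p_i$ is $n$ times an $S$-unit. Therefore
\[
\leg{n}{\fp_{a_i}}=\leg{p_j}{\fp_{a_i}}=\leg{p_i}{\fp_{a_j}}=\leg{n}{\fp_{a_j}}.
\]
So all these symbols are equal to $\leg{n}{\fp_{a_1}}=-1$.
\end{proof}

\subsection{Computing the rank}

\begin{theorem}\label{thm:rank2}
For every $t$ as in Lemma~\ref{lem:choice}, we have $\Rank(J_t(K))=2$.
\end{theorem}

\begin{proof}
By \eqref{eq:forms} and (c), for each $b\in B\setminus\{\infty\}$ the element $t-b$ generates the fractional ideal $\fp_b\fp_\infty^{-1}$ of $\Oh_T$. By Lemma~\ref{lem:local}(1), a class $z\in\Sel_2(J_t)$ is thus unramified away from $T$ and the primes $\fp_b$, and it satisfies $\partial_{\fp_b}z\in\{0,u_b\}$. Put $\Sigma=\{0,\infty,-a_1,\dots,-a_{2g}\}$ and consider
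\[
\rho\colon\Sel_2(J_t)\longrightarrow\bigoplus_{b\in\Sigma}\F_2u_b\cong\F_2^{2g+2},\qquad z\longmapsto(\partial_{\fp_b}z)_{b\in\Sigma}.
\]

\smallskip
\noindent\emph{The restriction of $\rho$ to $\delta(J_t(K))$ is surjective.} By \eqref{eq:points}, the images of $[P_\infty-W_t]$ and $[P_0-W_t]$ have supports $\{0\}$ and $\{\infty\}$. By \eqref{eq:torsion}, the image of $E_i$ has support $\{0,\infty,-a_i\}$. Here the coordinates $k\neq i$ suffice to detect ramification, since each $u_b$ with $b\in\Sigma$ has at least three non-zero entries. These $2g+2$ images form a basis.

\smallskip
\noindent\emph{The map $\rho$ is injective.} Let $z\in\ker\rho$. Let $\epsilon_i\in\F_2$ be the valuation of $z_i$ at $\fp_{a_i}$ modulo $2$, and put
\[
z'=(z_1p_1^{\epsilon_1},\dots,z_{2g}p_{2g}^{\epsilon_{2g}}).
\]
Then $z'$ is unramified outside $T$. By (a), it lies in $L_v(1)$ for $v\in S$. By (b) and Lemma~\ref{lem:local}(1), we have $\partial_\fl z'=\partial_\fl z\in\{0,u_{-a_{k(\fl)}}\}$ for $\fl\in A$. So for every $w\in V$, reciprocity and \eqref{eq:pairing} give
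\[
1=\prod_v\langle z',w\rangle_v=\prod_{\fl\in A,\ \partial_\fl z\neq0}\chi_\fl(w).
\]
The $\chi_\fl$ are independent, so the last product is empty. Thus $z$ and $z'$ are unramified at all $\fl\in A$, and $z'\in V$. Now $z_{k(\fl)}$ is a square at $\fl$ by Lemma~\ref{lem:local}(3), and so is $p_{k(\fl)}$ by (b). Hence $\chi_\fl(z')=1$ for all $\fl\in A$. The $\chi_\fl$ span the dual of $V$, so $z'=1$.

We have shown that $z_k=p_k^{\epsilon_k}$ for all $k$. By (d) and Lemma~\ref{lem:local}(2) at the prime $\fp_{a_i}$, it follows that
\[
\sum_{k\neq i}\epsilon_k=0\qquad\text{for every }i.
\]
So each $\epsilon_i$ equals $\sigma=\sum_k\epsilon_k$, and then $\sigma=2g\sigma=0$. Therefore $z=1$.

\smallskip
Together, the two claims show that $J_t(K)/2J_t(K)$ has dimension $2g+2$ over $\F_2$. Since $J_t(K)[2]$ has dimension $2g$, the rank is $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
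By Lemma~\ref{lem:choice} and Theorem~\ref{thm:rank2}, infinitely many $t\in K\setminus B$ give rank $2$. The $\overline{K}$-isomorphism class of a hyperelliptic curve determines the finite set of cross-ratios of its branch points, and the cross-ratio of $a_1,a_2,a_3,t$ determines $t$. So each such class contains $C_t$ for only finitely many $t$.
\end{proof}

\section{Other ranks}\label{sec:other}

Moving the two roots in parallel removes one singular fibre, and the same descent then gives the smaller ranks.

\begin{theorem}\label{thm:rank01}
Theorem~\ref{thm:main} also holds with rank $0$ or rank $1$ in place of rank $2$.
\end{theorem}

\begin{proof}
Take the $a_i$ from \eqref{eq:example}, fix $d\in K^\times$, and consider the curves
\[
y^2=d(x-t)(x-t-1)f(x).
\]
The root $t+1$ takes over the role of $-t$. Thus $\varphi_k=(x-a_k)/(x-t-1)$, each degenerate value $-a_i$ is replaced by $a_i-1$, and $0$ is dropped from $B$ and $\Sigma$. Choose $S$ so that $d$ and all differences of the distinct integers $1,a_i,a_i-1$ are $S$-units. Formula \eqref{eq:torsion} becomes
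\[
\delta(E_i)_k=\frac{a_i-a_k}{(t+1-a_i)(t-a_k)}\qquad(k\neq i).
\]
In the proof of Lemma~\ref{lem:local}, the factor $d$ is a unit. In part (2) it is a square, and $2a_if'(a_i)$ becomes $-f'(a_i)$. With these substitutions, the proofs of Lemmas~\ref{lem:constant}, \ref{lem:local} and~\ref{lem:choice} and of the injectivity of $\rho$ are unchanged; none of them uses $P_0$ or $P_\infty$. So $\rho$ embeds $\Sel_2(J_t)$ in $\F_2^{2g+1}$, and the image of $E_i$ has support $\{a_i-1\}$.

\smallskip
\noindent\emph{Rank one.} Take $d=1$. Then $P_\infty$ is rational and $\delta([P_\infty-W_t])_k=-1/(t-a_k)$. The image of this class has support $\{\infty\}$. Hence $J_t(K)/2J_t(K)$ has dimension $2g+1$, and the rank is $1$.

\smallskip
\noindent\emph{Rank zero.} Choose an odd prime $\fq$, with uniformiser $\varpi$, modulo which all $1-a_i$ are non-zero squares. Let $d$ be a non-square unit at $\fq$, and include $\fq$ in $S$. At this one place, let $U_\fq$ be a small neighbourhood of $(\varpi,1)$, and use $L_\fq(1+\varpi^{-1})$ instead of $L_\fq(1)$ in (a) and in the definition of $V$. The $p_i$ are still squares at $\fq$, so (d) and the injectivity of $\rho$ still hold. Now $(d,m)_\fq=-1$, while $(d,m)_v=1$ for all other $v\in T$. By reciprocity, $d$ is a non-square modulo $\fp=\fp_\infty$.

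We claim that all of $L_\fp(t)$ is unramified. As we evaluate on divisors of degree zero, it is enough to show that $N_{F/K_\fp}(\varphi_k(P)/t)$ has even valuation for each point $P=(x,y)$, $y\neq0$, over a finite extension $F$ of $K_\fp$. This is clear if the residue degree is even. So assume that it is odd, in which case $d$ is a non-square in $F$. Put $\xi=x-t-1$, so that $y^2=d\xi(\xi+1)f(x)$.

If $x$ is integral, then $\val(\xi)=\val(t)$, and $\val(x-a_k)$ is even as in Lemma~\ref{lem:local}(1). If $x$ is not integral, then $f(x)$ is a square, so $\xi(\xi+1)$ is a non-square of even valuation. This forces $\xi$ to be integral and of even valuation, and then $\val(x-a_k)=\val(t)$. In both cases $\varphi_k(P)/t=(x-a_k)/(\xi t)$ has even valuation, which proves the claim. Hence $\rho$ embeds $\Sel_2(J_t)$ in $\F_2^{2g}$, and the rank is $0$.

\smallskip
For both ranks, cross-ratios again give infinitely many $\overline{K}$-isomorphism classes.
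\end{proof}

In genus one, ranks $3$ and $4$ also occur over every number field \cite{Zyw26}. Our argument leaves open the corresponding problem in higher genus.

\begin{question}
Does $\mathcal{R}(K,g)$ contain $3$ and $4$ for every number field $K$ and every $g\geq2$?
\end{question}

\end{document}
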